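\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Water waves with a point vortex]{Capillary--gravity water waves with a point vortex:\\ a short proof of global continuation and profile decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Zou proved that slow deep-water solitary waves carrying a point vortex of fixed circulation continue to a global curve. Along it, either a control quantity diverges, or a sequence of waves splits into a centered vortex wave and finitely many reflected pairs of irrotational waves. We give a short proof of the full theorem. Its main point is that the flat linear operator maps bounded families of waves to bounded subsets of $L^1$. This bound survives the subtraction of profiles, and it turns uniform convergence of the remainder into strong convergence. No nonlinear equation for the remainder is needed. The initial branch and its nondegeneracy come from a single contraction argument. Apart from textbook facts, the proof quotes only the abstract continuation theorem that Du and Zou also use.
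\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

In two recent papers, Du and Zou study solitary waves that carry a point vortex of prescribed circulation. The first \cite{DZ1} produces such waves at small speed. The main theorem of the second \cite[Theorem~1.1]{DZ2} continues them to a global curve and describes how a bounded part of this curve can fail to be compact. We give a simpler proof of that theorem, with the same hypotheses and conclusions. The two further theorems of \cite{DZ2}, on folds and on smooth vortex cores, assume additional nondegeneracy conditions and are not treated here.

The fluid is two-dimensional, inviscid, incompressible and infinitely deep, with gravity $g>0$ and surface tension $\sigma>0$. Its surface is an even graph that flattens at infinity and travels at speed $W>0$. A vortex of circulation $\Gamma>0$ lies on the axis of symmetry. Bernoulli's law must hold on the surface, and the vortex must move with the wave.

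Shatah, Walsh, and Zeng \cite{SWZ} constructed waves of this kind with small circulation. In finite depth, Chen, Varholm, Walsh, and Wheeler \cite{CVWW} obtained global curves of gravity waves with a point vortex, and Slease, Walsh, and Zhong \cite{SlWZ} treated small waves with surface tension. Analytic global continuation goes back to Dancer \cite{Dancer} and to Buffoni and Toland \cite{BT}. Chen, Walsh, and Wheeler \cite{CWW} adapted it to problems without compactness, and Haziot and Wheeler \cite{HW} gave the version used below. It leaves one to analyze bounded sequences of solutions.

Du and Zou do so by subtracting one pair of profiles at a time. At each stage they prove that the remainder is again an admissible graph, that the nonlinear terms split asymptotically, and that the remainder almost solves the irrotational equation \cite[Section~4.3]{DZ2}. We avoid these steps. Let $A_W$ be the linearization at the flat surface without vortex. For subcritical $W$,
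\begin{equation}\label{key}
\|h\|_{H^1}^2\lesssim\int_\R h\,A_Wh\,dx\le\|A_Wh\|_{L^1}\|h\|_{L^\infty}.
\end{equation}
For a wave $Y$, the function $A_WY$ is an integrable vortex term plus products of two $L^2$ functions, so it is bounded in $L^1$. By linearity the same holds after profiles are subtracted. If we subtract a maximal family of profiles, the remainder tends to zero uniformly, and \eqref{key} finishes the argument.

Two further choices shorten the construction of the curve. We solve Bernoulli's equation for $Y''$ at the outset. One identity then gives analyticity, the Fredholm property, the gain of a derivative and the $L^1$ bound, and the coefficients of the linearization are never computed. We also take the product of depth and speed as an unknown. The small-speed limit becomes a regular perturbation, so we need neither the rescaled construction of \cite{DZ1} nor the linear estimates of \cite[Section~3]{DZ2}.

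Several ingredients are borrowed, although we prove them here. For periodic waves, the semilinear form of Bernoulli's equation is due to de~Boeck \cite{dB} and to Wahl\'en and Weber \cite[Lemma~3.1]{WW}. Du and Zou use the same inversion, together with the compactness of decaying multipliers, in \cite[Lemmas~2.6 and~4.2]{DZ2}. We also follow them in the depth bound of Lemma~\ref{lem:depth}, in counting profiles through a lower bound on their size, and in the final comparison of control quantities. Passing to limits of translates, and testing an equation to rule out vanishing, are standard in concentration--compactness \cite{Lions}.

\subsection{Main result}

We use the conformal formulation of \cite{DZ1,DZ2}. Fix $s>\frac12$. Let $H^r$ be the real Sobolev space on $\R$ and $H^r_{\rm e}$ its even subspace. The Hilbert transform $H$ has symbol $\mathrm i\operatorname{sgn}\zeta$, so that $|D|=-H\partial_x$. A function $Y\in H^{s+2}$ describes the surface $x\mapsto(x-HY(x),Y(x))$, which is a graph if
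\[
c_Y:=\inf_\R(1+|D|Y)>0 .
\]
Its metric and curvature are
\[
J(Y):=(1+|D|Y)^2+(Y')^2,\qquad
\kappa(Y):=-\frac{(1+|D|Y)Y''-Y'(|D|Y)'}{J(Y)^{3/2}}.
\]
For a vortex at conformal depth $a>0$, put
\[
k_a(x):=\frac{a}{\pi(x^2+a^2)},\qquad
E_ah:=\int_\R k_ah\,dx=(e^{-a|D|}h)(0),\qquad
q_{a,W}:=W-\Gamma k_a .
\]
The traveling waves are the zeros of $\mathscr F:=(B,P)$, where
\begin{equation}\label{BP}
\begin{aligned}
B(Y,a,W)&:=gY+\sigma\kappa(Y)+\frac{q_{a,W}^2}{2J(Y)}-\frac{W^2}2,\\
P(Y,a,W)&:=W-\frac{\Gamma}{4\pi a}-\frac{\Gamma}{4\pi}\,\frac{E_a(Y'')}{1+E_a(|D|Y)}.
\end{aligned}
\end{equation}
Replacing $q_{a,W}$ by $W$ in $B$ gives the irrotational residual $B_{\rm irr}(Y,W)$. With $c_{\min}:=(4g\sigma)^{1/4}$, the admissible set and the control quantity are defined by
\begin{gather*}
\mathcal O^s:=\{Y\in H^{s+2}_{\rm e}:c_Y>0\},\qquad
\mathscr U^s:=\mathcal O^s\times(0,\infty)\times(0,c_{\min}),\\
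\mathcal N_{\rm s}(Y,a,W):=\|Y\|_{H^{s+2}}+\frac1{c_Y}+\frac1W+\frac1{c_{\min}-W}.
\end{gather*}

We show in Proposition~\ref{prop:local} that, for each small $W$, exactly one solution $(Y_W,a_W,W)$ has $(Y,aW)$ in a fixed small neighborhood of $(0,\Gamma/(4\pi))$. Along the branch of \cite{DZ1}, the pair $(Y,aW)$ tends to this point as $W\to0$; see \cite[Section~1.1]{DZ2}. Hence, for small $W_{\rm loc}$,
\[
\mathscr C_{\rm loc}:=\{(Y_W,a_W,W):0<W<W_{\rm loc}\}
\]
is the initial arc of Du and Zou.

\begin{theorem}[Du and Zou]\label{thm:main}
Let $g,\sigma,\Gamma>0$ and $s>\frac12$, and let $W_{\rm loc}>0$ be small enough. There is a continuous curve $\gamma(t)=(Y(t),a(t),W(t))\in\mathscr U^s$, $t>0$, of zeros of $\mathscr F$ whose image contains $\mathscr C_{\rm loc}$. It has a real-analytic reparametrization near every $t_0>0$, follows $\mathscr C_{\rm loc}$ for small $t$, and lies outside $\mathscr C_{\rm loc}$ for large $t$. As $t\downarrow0$,
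\begin{equation}\label{initial}
W(t)\to0,\qquad a(t)\sim\frac{\Gamma}{4\pi W(t)},\qquad \|Y(t)\|_{H^{s+2}}=O\bigl(W(t)^{3/2}\bigr).
\end{equation}
Moreover, {\rm(i)} or {\rm(ii)} below holds.
\begin{enumerate}
\item[(i)] $\mathcal N_{\rm s}(\gamma(t))\to\infty$ as $t\to\infty$.
\item[(ii)] There are $t_n\to\infty$ such that $\mathcal N_{\rm s}$ is bounded on $(Y_n,a_n,W_n):=\gamma(t_n)$, while no subsequence of $Y_n$ converges in $H^{s+2}$. Along a subsequence, the following hold with some integer $N\ge1$.
\begin{enumerate}
\item[(a)] We have $a_n\to a_\infty\in(0,\infty)$, $W_n\to W_\infty\in(0,c_{\min})$, and $Y_n\to Y^{(0)}$ in $H^{s+2}_{\rm loc}$. Here $Y^{(0)}\in\mathcal O^s\cap H^{s+3}$ is nonzero and $\mathscr F(Y^{(0)},a_\infty,W_\infty)=0$.
\item[(b)] There are positive centers $x_n^{(j)}$, $1\le j\le N$, with
\begin{equation}\label{separate}
x_n^{(j)}\to\infty,\qquad |x_n^{(j)}-x_n^{(k)}|\to\infty\quad(j\ne k),
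\end{equation}
such that $Y_n(\cdot+x_n^{(j)})\to Q_j$ in $H^{s+2}_{\rm loc}$. Each $Q_j\in H^{s+3}$ is nonzero and satisfies $c_{Q_j}>0$ and $B_{\rm irr}(Q_j,W_\infty)=0$.
\item[(c)] The remainder
\begin{equation}\label{remainder}
R_n(x):=Y_n(x)-Y^{(0)}(x)-\sum_{j=1}^N\bigl[Q_j(x-x_n^{(j)})+Q_j(-x-x_n^{(j)})\bigr]
\end{equation}
tends to zero in $H^{s+2}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{Notation and conventions}

We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, and product spaces carry the sum norm. Constants may depend on $g,\sigma,\Gamma,s$. We use two standard facts for $r>\frac12$ \cite[Chapter~2]{BCD}. The space $H^r$ is an algebra that embeds in the continuous functions vanishing at infinity. If $\Phi$ is smooth and $\Phi(0)=0$, then $h\mapsto\Phi(h)$ is bounded on bounded subsets of $H^r$.

\subsection{Organization of the paper}

Section~\ref{sec2} derives the semilinear equation. Section~\ref{sec3} constructs the initial arc and continues it. Section~\ref{sec4} proves the profile decomposition and then Theorem~\ref{thm:main}.

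\section{Semilinear formulation and the Fredholm property}\label{sec2}

\subsection{The surface equation}

Let $A_W:=g-\sigma\partial_x^2-W^2|D|$. For $0\le W<c_{\min}$, put $\mu_W:=(1-W^2/c_{\min}^2)\min\{g,\sigma\}>0$. Since $c_{\min}^2|\zeta|\le g+\sigma\zeta^2$, the symbol of $A_W$ is at least $\mu_W(1+\zeta^2)$. Thus $A_W:H^{s+2}_{\rm e}\to H^s_{\rm e}$ is an isomorphism, and
\begin{equation}\label{coercive}
\mu_W\|h\|_{H^1}^2\le\langle A_Wh,h\rangle,\qquad h\in H^2 .
\end{equation}

To treat waves with and without a vortex together, we consider
\begin{equation}\label{forced}
B_{\rm irr}(Y,W)+f/J(Y)=0 .
\end{equation}
This is the irrotational equation when $f=0$. It is the equation $B=0$ when $f$ equals
\[
f_{a,W}:=\tfrac12(q_{a,W}^2-W^2)=\tfrac12\Gamma^2k_a^2-\Gamma Wk_a .
\]
Let $\mathcal D$ be the open set of $(Y,f,W)\in H^{s+2}\times H^{s+1}\times\R$ with $c_Y>0$; no symmetry is imposed. Let $\mathcal D_K$ be the subset on which $\|Y\|_{H^{s+2}}$, $1/c_Y$, $\|f\|_{H^{s+1}}$ and $|W|$ are at most $K$. On $\mathcal D$, write $J=J(Y)$ and define
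\begin{equation}\label{G}
\begin{aligned}
\beta&:=gYJ^{1/2}+J^{-1/2}\bigl(f-\tfrac12W^2(J-1)\bigr),\\
G(Y,f,W)&:=-\sigma Y''+(1+|D|Y)\beta-Y'H\beta .
\end{aligned}
\end{equation}
Note that $G$ is even when $Y$ and $f$ are, and that $G(0,f,W)=f$.

\begin{lemma}\label{lem:structure}
On $\mathcal D$, equation \eqref{forced} is equivalent to $G(Y,f,W)=0$. Moreover,
\begin{equation}\label{structure}
G(Y,f,W)=A_WY+f+\sum_{m=1}^6u_mv_m,
\end{equation}
where each factor $u\in\{u_m,v_m\}$ is a real-analytic map $\mathcal D\to H^{s+1}$ satisfying
\begin{equation}\label{factors}
\|u\|_{H^{s+1}}\le C_K,\qquad \|u\|_{L^2}\le C_K\bigl(\|Y\|_{H^1}+\|f\|_{L^2}\bigr)\qquad\text{on }\mathcal D_K .
\end{equation}
\end{lemma}

\begin{proof}
The functions $\mathcal Ch:=-Hh+\mathrm ih$, with $h\in L^2$ real, form the Hardy space $\mathcal H$ of the lower half-plane. Put $Z':=1+\mathcal CY'=1+|D|Y+\mathrm iY'$. Its Poisson extension is bounded and holomorphic, with real part at least $c_Y$. Multiplication by $Z'$ is therefore a bijection of $\mathcal H$, and
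\[
Sh:=\operatorname{Im}(Z'\mathcal Ch)=(1+|D|Y)h-Y'Hh
\]
is a bijection of $L^2$. Since $Z''=\mathcal CY''$, the quotient $Z''/Z'$ lies in $\mathcal H$. Its imaginary part is $-J^{1/2}\kappa(Y)$, so $S(J^{1/2}\kappa(Y))=-\operatorname{Im}Z''=-Y''$. The left side of \eqref{forced}, multiplied by $J^{1/2}$, is $\sigma J^{1/2}\kappa(Y)+\beta$. Its image under $S$ is $G$, which proves the equivalence.

Inserting $J-1=2|D|Y+(|D|Y)^2+(Y')^2$ in \eqref{G} gives the six products:
\begin{align*}
G-A_WY-f={}&gY\,(J^{1/2}-1)+(J^{-1/2}-1)\bigl(f-\tfrac12W^2(J-1)\bigr)\\
&-\tfrac12W^2(|D|Y)^2-\tfrac12W^2(Y')^2+\beta\,|D|Y-Y'H\beta .
\end{align*}
On $\mathcal D_K$, the function $J-1$ is bounded in $H^{s+1}$ and $J\ge K^{-2}$. Hence, for $\theta=\pm\frac12,\pm1$,
\[
\|J^\theta-1\|_{H^{s+1}}\le C_K,\qquad |J^\theta-1|\le C_K\bigl(\bigl||D|Y\bigr|+|Y'|\bigr)\quad\text{pointwise}.
\]
Near any $Y_\circ$, with $J_\circ=J(Y_\circ)$, the binomial series for $J_\circ^\theta(1+J_\circ^{-1}(J-J_\circ))^\theta$ shows that $Y\mapsto J^\theta-1\in H^{s+1}$ is analytic. The claims for all the factors follow, because $H^{s+1}$ is an algebra and $H$ is an isometry of $H^{s+1}$ and of $L^2$.
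\end{proof}

\subsection{The coupled map}

We replace the depth by $\ell:=aW$, a change of variables that maps $\mathscr U^s$ onto itself. Set $\ell_0:=\Gamma/(4\pi)$ and $U:=(Y,\ell)$. With $a=\ell/W$, define
\begin{equation}\label{F}
F(U,W):=\Bigl(G(Y,f_{a,W},W),\ \ \ell-\ell_0-\ell_0\frac{\langle ak_a'',Y\rangle}{1+\langle|D|k_a,Y\rangle}\Bigr).
\end{equation}
The denominator is the Poisson average of $1+|D|Y$, so it is at least $c_Y$. The second component equals $aP$. By Lemma~\ref{lem:structure}, the equations $F=0$ and $\mathscr F=0$ are equivalent.

\begin{lemma}\label{lem:fredholm}
The map $F:\mathscr U^s\to H^s_{\rm e}\times\R$ is real analytic, and $D_UF$ is everywhere Fredholm of index zero.
\end{lemma}

\begin{proof}
Since $\widehat{k_a}(\zeta)=e^{-a|\zeta|}$, the map $a\mapsto k_a$ is analytic into every $H^r$. Thus $F$ is analytic by Lemma~\ref{lem:structure}, and
\begin{equation}\label{DG}
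D_YG[h]=A_Wh+\sum_m\bigl(u_m\,D_Yv_m[h]+v_m\,D_Yu_m[h]\bigr),
\end{equation}
with $D_Yu_m,D_Yv_m:H^{s+2}\to H^{s+1}$ bounded. Multiplication by a fixed $u\in H^{s+1}$ is compact from $H^{s+1}$ to $H^s$. For $u\in C_c^\infty$ this is Rellich's theorem, and the general case follows by density and the algebra property. So $D_YG-A_W$ is compact. The other blocks of $D_UF$ have finite rank, and hence $D_UF$ is a compact perturbation of the isomorphism $\operatorname{diag}(A_W,1)$.
\end{proof}

\section{The small-speed arc and its continuation}\label{sec3}

\subsection{The initial arc}

Let $U_0:=(0,\ell_0)$.

\begin{proposition}\label{prop:local}
There are $\delta>0$ and $W_0\in(0,c_{\min})$ such that, for $0<W<W_0$, the map $F(\cdot,W)$ has exactly one zero $U_W$ with $\|U_W-U_0\|\le\delta$. This zero depends analytically on $W$, the operator $D_UF(U_W,W)$ is invertible, and $\|U_W-U_0\|=O(W^{3/2})$.
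\end{proposition}

\begin{proof}
The depth $a$ enters \eqref{F} only through $f_{a,W}$, $ak_a''$ and $|D|k_a$. Since $k_a(x)=Wk_\ell(Wx)$, all three have the form
\[
W^2\varphi_\ell(Wx),\qquad\text{with }\varphi_\ell=f_{\ell,1},\quad \ell k_\ell'',\quad |D|k_\ell\quad\text{respectively}.
\]
For $W\le1$ we have $\|\varphi(W\cdot)\|_{H^{s+1}}\le W^{-1/2}\|\varphi\|_{H^{s+1}}$. The three functions and their $\ell$-derivatives are therefore $O(W^{3/2})$ in $H^{s+1}$, uniformly for $\ell$ near $\ell_0$. By \eqref{factors}, the factors $u_m,v_m$ vanish when $Y=f=0$, so \eqref{DG} gives $D_YG(0,0,0)=A_0$. By the chain rule,
\[
D_UF(U,W)\longrightarrow L:=\operatorname{diag}(A_0,1)\qquad\text{in norm as }(U,W)\to(U_0,0).
\]
Also $F(U_0,W)=(f_{\ell_0/W,W},0)=O(W^{3/2})$.

For small $\delta$ and $W_0$, the map $U\mapsto U-L^{-1}F(U,W)$ thus has derivative of norm at most $\frac12$ on the ball $\|U-U_0\|\le\delta$, and it moves the center by $O(W^{3/2})$. After decreasing $W_0$, it is a contraction of this ball. Its unique fixed point is interior and lies within $O(W^{3/2})$ of $U_0$. The derivative bound makes $D_UF$ invertible on the ball, and the analytic implicit function theorem gives analyticity in $W$.
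\end{proof}

\subsection{The global curve}

The following abstract result is \cite[Theorem~B.1]{HW}, a variant of \cite[Theorem~6.1]{CWW}. We state it for Fredholm operators of index zero and translate the base point to $U_0$.

\begin{theorem}[Haziot and Wheeler]\label{thm:HW}
Let $\mathcal X,\mathcal Y$ be real Banach spaces, and let $\mathcal U\subset\mathcal X\times\R$ be open with $(U_0,0)\in\partial\mathcal U$. Let $F:\mathcal U\to\mathcal Y$ be real analytic, with $D_UF$ Fredholm of index zero at every zero of $F$. Suppose that $\mathcal A=\{(U_W,W):0<W<W_0\}$ is a continuous arc of zeros along which $D_UF$ is invertible, and that $U_W\to U_0$ as $W\to0$.

Then $\mathcal A$ is contained in a continuous curve of zeros $(U(t),W(t))\in\mathcal U$, $t>0$, which has a real-analytic reparametrization near every $t_0>0$ and lies outside $\mathcal A$ for large $t$. Set
\[
\mathcal N(t):=\|U(t)\|+|W(t)|+\frac1{\operatorname{dist}((U(t),W(t)),\partial\mathcal U)} .
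\]
Either $\mathcal N(t)\to\infty$ as $t\to\infty$, or there are $t_n\to\infty$ such that $\mathcal N(t_n)$ is bounded and $U(t_n)$ has no convergent subsequence.
\end{theorem}

By Lemma~\ref{lem:fredholm} and Proposition~\ref{prop:local}, the theorem applies to \eqref{F} on $\mathcal U=\mathscr U^s$. Fix any $W_{\rm loc}\in(0,W_0)$.

We may assume that the curve starts along $\mathcal A$. Indeed, let $t_1$ be the last time at which it visits $(U_{W_{\rm loc}},W_{\rm loc})$, and replace the part $t\le t_1$ by $(U_W,W)$ with $W=W_{\rm loc}t/t_1$. Near the junction all zeros lie on $\mathcal A$. Just after $t_1$ the speed is strictly monotone, being nonconstant and analytic in a suitable parameter. So either $W=W_{\rm loc}+\tau$ or $W=W_{\rm loc}-\tau^2$ parametrizes the junction analytically.

Now define
\begin{equation}\label{gamma}
\gamma(t):=\bigl(Y(t),\ell(t)/W(t),W(t)\bigr).
\end{equation}
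Proposition~\ref{prop:local} gives \eqref{initial}. Thus $\gamma$ has all the properties stated before the alternatives in Theorem~\ref{thm:main}.

\section{Profile decomposition and global alternatives}\label{sec4}

\subsection{A priori bounds}

The first lemma and its proof are taken from \cite[Lemma~4.1]{DZ2}.

\begin{lemma}\label{lem:depth}
Let $(Y,a,W)\in\mathscr U^s$ satisfy $P=0$, and put $C_Y:=\sup_\R(1+|D|Y)$. Then $c_Y/C_Y\le aW/\ell_0\le C_Y/c_Y$.
\end{lemma}

\begin{proof}
Let $\alpha(a):=1+E_a(|D|Y)$. Then $\alpha'(a)=E_a(Y'')$, so $P=0$ reads $aW/\ell_0=(a\alpha)'/\alpha$. The denominator and the numerator are the integrals of $1+|D|Y$ against $k_a$ and $\partial_a(ak_a)=2ax^2/(\pi(x^2+a^2)^2)$. Both kernels are probability densities, so both integrals lie in $[c_Y,C_Y]$.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $(Y,f,W)\in\mathcal D_K$ solve \eqref{forced}, with $f\in L^1$ and $0<W<c_{\min}$. Then
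\begin{equation}\label{apriori}
\|Y\|_{H^{s+3}}\le C_K,\qquad
\|A_WY\|_{L^1}\le\|f\|_{L^1}+C_K\bigl(\|Y\|_{H^1}+\|f\|_{L^2}\bigr)^2 .
\end{equation}
If $f=0$ and $Y\ne0$, then $\|Y\|_{H^1}\ge\mu_W/C_K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:structure}, $A_WY=-f-\sum u_mv_m$. The first bound in \eqref{factors} controls $A_WY$, and hence $Y''$, in $H^{s+1}$. The second, with the Cauchy--Schwarz inequality, gives the $L^1$ estimate. If $f=0$, then \eqref{coercive} yields
\[
\mu_W\|Y\|_{H^1}^2\le\|A_WY\|_{L^1}\|Y\|_{L^\infty}\le C_K\|Y\|_{H^1}^3.\qedhere
\]
\end{proof}

\subsection{Decomposition of bounded sequences}

\begin{proposition}\label{prop:profiles}
Let $(Y_n,a_n,W_n)\in\mathscr U^s$ be zeros of $\mathscr F$ on which $\mathcal N_{\rm s}$ is bounded. Then a subsequence satisfies {\rm(a)--(c)} of Theorem~\ref{thm:main} with some integer $N\ge0$.
\end{proposition}

\begin{proof}
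By Lemma~\ref{lem:depth}, we may assume that $a_n\to a_\infty\in(0,\infty)$ and $W_n\to W_\infty\in(0,c_{\min})$. Then $f_n:=f_{a_n,W_n}$ is bounded in $L^1\cap H^{s+1}$, and $(Y_n,f_n,W_n)\in\mathcal D_K$ for some $K$. By Lemma~\ref{lem:apriori}, $Y_n$ is bounded in $H^{s+3}$.

\smallskip
\emph{Step 1: limits of translates.}
For any $y_n\in\R$, a subsequence of $Y_n(\cdot+y_n)$ has a weak limit $Q$ in $H^{s+3}$. The convergence also holds in $H^{s+2}_{\rm loc}$ and locally uniformly, and $\|Q\|_{H^{s+2}}\le K$. The values of $h,h',h'',|D|h,(|D|h)'$ at a given point are bounded linear functionals of $h\in H^{s+3}$. Hence $c_Q\ge1/K$, and we can pass to the limit pointwise in \eqref{forced}.

Take first $y_n=0$, keep the resulting subsequence, and call the limit $Y^{(0)}$. It is even and satisfies $B(Y^{(0)},a_\infty,W_\infty)=0$. The equation $P=0$ also passes to the limit, since $k_{a_n}\to k_{a_\infty}$ in $L^2$. As $B(0,a,W)=f_{a,W}\not\equiv0$, we have $Y^{(0)}\ne0$. This proves (a).

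If instead $y_n\to\infty$, then $f_n(\cdot+y_n)\to0$ pointwise, so $B_{\rm irr}(Q,W_\infty)=0$. By Lemma~\ref{lem:apriori}, either $Q=0$ or $\|Q\|_{H^1}\ge\eta:=\mu_{W_\infty}/C_K$.

\smallskip
\emph{Step 2: choice of the centers.}
By a \emph{family of size} $N\ge0$ we mean a further subsequence, together with $N$ sequences of positive centers satisfying \eqref{separate}, such that each $Y_n(\cdot+x_n^{(j)})$ has a nonzero weak limit $Q_j$. For each $r>0$, the intervals of radius $r$ about the centers are eventually disjoint. Therefore $\sum_j\|Q_j\|_{H^1(-r,r)}^2\le K^2$, and letting $r\to\infty$ gives $N\eta^2\le K^2$. We fix a family of the largest possible size. By Step~1 it satisfies (b). The remainder $R_n$ in \eqref{remainder} is even and bounded in $H^{s+3}$.

\smallskip
\emph{Step 3: the remainder tends to zero uniformly.}
If not, then along a subsequence $|R_n(y_n)|\ge\varepsilon>0$ for some $y_n\ge0$. Put $x_n^{(0)}:=0$ and $Q_0:=Y^{(0)}$. We may assume that each $y_n-x_n^{(j)}$, $0\le j\le N$, has a limit in $[-\infty,\infty]$. At most one of these limits is finite. The profiles vanish at infinity, so at $x=y_n$ the terms of \eqref{remainder} with an infinite limit tend to zero, as do all the reflected terms.

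If the $j$th limit is finite, locally uniform convergence gives
\[
R_n(y_n)=Y_n(y_n)-Q_j(y_n-x_n^{(j)})+o(1)\longrightarrow0,
\]
a contradiction. If no limit is finite, then $R_n(y_n)=Y_n(y_n)+o(1)$. A subsequence of $Y_n(\cdot+y_n)$ then has a weak limit $Q$ with $|Q(0)|\ge\varepsilon$. Adding $y_n$ to the centers produces a family of size $N+1$, again a contradiction.

\smallskip
\emph{Step 4: strong convergence.}
The operator $A:=A_{W_\infty}$ commutes with translations and reflection. By \eqref{apriori}, $A_{W_n}Y_n$ is bounded in $L^1$, and $AQ_j\in L^1$ for $0\le j\le N$. Applying $A$ to \eqref{remainder} therefore gives
\[
AR_n=\rho_n+(W_n^2-W_\infty^2)|D|Y_n,\qquad \sup_n\|\rho_n\|_{L^1}<\infty .
\]
We pair this identity with $R_n$ and use \eqref{coercive} and Step~3:
\[
\mu_{W_\infty}\|R_n\|_{H^1}^2\le\|\rho_n\|_{L^1}\|R_n\|_{L^\infty}+C|W_n^2-W_\infty^2|\longrightarrow0 .
\]
Interpolation with the $H^{s+3}$ bound shows that $R_n\to0$ in $H^{s+2}$, which is (c).
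\end{proof}

\subsection{The two alternatives}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma$ be the curve \eqref{gamma}. Only the alternatives remain to be proved. We first check that $\mathcal N(t)$ and $\mathcal N_{\rm s}(\gamma(t))$ are bounded on the same sets of parameters $t$. We have
\[
\operatorname{dist}((Y,\ell,W),\partial\mathscr U^s)=\min\{\operatorname{dist}(Y,\partial\mathcal O^s),\ \ell,\ W,\ c_{\min}-W\}.
\]
Suppose that $\mathcal N_{\rm s}$ is bounded. Lemma~\ref{lem:depth} bounds $\ell$ and $1/\ell$, and Sobolev embedding gives $\operatorname{dist}(Y,\partial\mathcal O^s)\ge c_Y/C$. So $\mathcal N$ is bounded. Conversely, suppose that $\mathcal N\le K$, and let $\varepsilon:=1/(2K^2)$. Then $\|\varepsilon Y\|_{H^{s+2}}<\operatorname{dist}(Y,\partial\mathcal O^s)$, so $(1+\varepsilon)Y\in\mathcal O^s$. This gives $c_Y\ge\varepsilon/(1+\varepsilon)$, and $\mathcal N_{\rm s}$ is bounded.

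The first alternative of Theorem~\ref{thm:HW} now implies (i). In the second, $\mathcal N_{\rm s}(\gamma(t_n))$ is bounded. Since $\ell(t_n)$ is bounded as well, no subsequence of $Y(t_n)$ converges in $H^{s+2}$. Proposition~\ref{prop:profiles} gives (a)--(c). Finally $N\ge1$, because for $N=0$ statement (c) would say that $Y_n\to Y^{(0)}$ in $H^{s+2}$. This proves (ii).
\end{proof}

\end{document}
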